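\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\title{Short Proofs for Approximating Minimum Aged Labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Minimum Aged Labeling} (MAL) asks for the fewest time-labels, none larger than a deadline $a$, that make an $n$-vertex graph temporally connected. Carnevale, D'Angelo and Olsen proved that MAL is hard to approximate when $a$ equals the diameter $D$, and that sublinear ratios are achievable once $a\geq\lceil 3D/2\rceil$. We give short proofs of both results.

Their lower bounds, $\Omega(\log n)$ for fixed $a\geq 2$ and $2^{\log^{1-\epsilon}n}$ for fixed $a\geq 3$, follow from one operation: turning each layer of a layered graph into a clique. The same argument covers the \emph{Diameter Constrained Spanning Subgraph} problem. Their two main algorithmic bounds follow from one double count in a greedy covering by balls. Along the way, the logarithmic lower bound becomes independent of $a$, and the ratio for $a\geq\lceil 3D/2\rceil$ drops from $O(\sqrt{n\log n})$ to $O(\sqrt n)$.
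\end{abstract}

\section{Introduction}

Suppose that every depot of a road network has goods for every other depot, and that we pay each time a road is served. Take three depots $X,Y,Z$ in a row. Serving $XY$, then $YZ$, then $XY$ again delivers everything in three days with three services. To finish in two days, both roads must be served on both days, which makes four services. \emph{How cheaply can a given deadline be met in an arbitrary network?}

This is the \emph{Minimum Aged Labeling} (MAL) problem of Mertzios et al.~\cite{MMS}, shown NP-complete on undirected graphs by Klobas et al.~\cite{KMMS}. Its static counterpart is the \emph{Diameter Constrained Spanning Subgraph} (DCSS) problem. Carnevale, D'Angelo and Olsen~\cite{CDO} studied the approximability of both. Their principal results are the lower bounds of \cite[Section~3]{CDO} and the algorithms of \cite[Theorem~11]{CDO}.

\paragraph*{Our results.}
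We reprove both at full strength; see Table~\ref{tab}.

\smallskip\noindent
\emph{Hardness of approximation.}
The proof in~\cite{CDO} builds three graphs, each with its own auxiliary vertices and its own distance analysis, and transfers bounds from DCSS to MAL at a loss of a factor $a$. Its third reduction is detailed for $a=3$ and outlined for larger $a$, depending on parity. We observe that if every layer of a layered graph is a clique, then only the pairs between the first and last layers constrain a solution. A single lemma to this effect handles both problems and all $a\geq2$. No auxiliary hubs, parity cases or transfer theorem are needed. We start from the same two hardness theorems as~\cite{CDO}, for Set Cover and MIN-REP.

\smallskip\noindent
\emph{Approximation algorithms.}
The proof in~\cite{CDO} goes through a hitting set lemma and a lemma on dominating set-pairs. We replace them with the double count~\eqref{eq:count} and use no outside result. For $a\geq\lceil3D/2\rceil$ it turns out that there is no need to dominate the graph: two undominated vertices can afford to meet halfway. This is what removes the logarithm.

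\begin{table}[t]
\caption{Bounds for MAL. Here $D$ is the diameter, and $a$ is fixed in the first three rows.}
\label{tab}
\centering
\begin{tabular}{|l|l|l|l|}
\hline
 & Age & Bound in~\cite{CDO} & This paper\\ \hline
Hardness & $a=D=2$ & $\epsilon\ln n$, $\epsilon<1/4$ & $\epsilon\ln n$, $\epsilon<1/2$\\
 & $a=D\geq3$ & $\epsilon\ln n$, $\epsilon<1/(6a)$ & $\epsilon\ln n$, $\epsilon<1/2$\\
 & $a=D\geq3$ & $2^{\log^{1-\epsilon}n}$ & same\\ \hline
Algorithms & $a\geq\lceil3D/2\rceil$ & $O(\sqrt{n\log n})$ & $O(\sqrt n)$\\
 & $a\geq\lceil5D/3\rceil$ & $O((Dn\log^2n)^{1/3})$ & same\\ \hline
\end{tabular}
\end{table}

\paragraph*{Related Work.}
Attaching many copies of a terminal to a covering instance, so that their edges dominate the cost, is the technique of Kortsarz~\cite{K} and Elkin and Peleg~\cite{EP07} for spanners. It is used in~\cite{CDO} and we keep it. Earlier hardness results for bounded-diameter network design appear in~\cite{DK,EP05}. Cliques are a familiar way to shorten irrelevant distances in such reductions (see, e.g.,~\cite{AG}), and padding with trivial constraints is standard too. Our point is that these two devices make all other gadgets unnecessary.

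For balls of radius one, the greedy clustering and its double count are standard for additive spanners; the closest version is Knudsen's~\cite{Kn}. Routing either through a nearby center or through two intersecting balls is an idea from distance oracles~\cite{PR}. The harmonic sum is the classical analysis of greedy covering~\cite{J,L}. For $a\geq\lceil5D/3\rceil$, our two candidate labelings are those of~\cite{CDO}, which build on the diameter spanners of Choudhary and Gold~\cite{CG}; there we simplify only the choice of the sets and the analysis. Recently, Hovav~\cite{H} obtained better ratios for graphs of small doubling dimension and for cycles.

\section{Preliminaries}

Except in Section~\ref{sec:ext}, the input $G=(V,E)$ is a connected undirected graph with $n\geq2$ vertices, distance function $d_G$, and diameter $D=D_G$. We write $[k]=\{1,\dots,k\}$ and $d_G(v,X)=\min_{x\in X}d_G(v,x)$, with $\min\emptyset=\infty$.

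A \emph{labeling} $\lambda$ gives each edge a finite set of positive integers. Its \emph{size} is $|\lambda|=\sum_e|\lambda(e)|$, and its \emph{age} is its largest label. A vertex $x$ \emph{reaches} $y$ if the edges of some $x$--$y$ path, possibly empty, carry labels that strictly increase along it. A walk with this property is enough, since closed subwalks can be deleted.

\begin{definition}
A solution of the MAL instance $(G,a)$ is a labeling $\lambda$ of age at most $a$ under which every vertex reaches every other; we minimize $|\lambda|$. A solution of the DCSS instance $(G,a)$ is a spanning subgraph $H$ of diameter at most $a$; we minimize $|E(H)|$.
\end{definition}

\section{Hardness of Approximation}

\begin{theorem}\label{thm:hard}
The following hold for both MAL and DCSS, even on graphs with $D_G=a$.
\begin{enumerate}[i)]
\item Fix $a\geq2$ and $\epsilon\in(0,1/2)$. A polynomial-time $(\epsilon\ln n)$-approximation implies $\mathrm{P}=\mathrm{NP}$.
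\item Fix $a\geq3$ and $\epsilon\in(0,1)$. A polynomial-time $2^{\log^{1-\epsilon}n}$-approximation implies $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}(n)})$.
\end{enumerate}
\end{theorem}

We reduce from two problems. \emph{Set Cover} asks for the fewest members of a family $\mathcal C$ whose union is a given universe $U$.

\begin{theorem}[\cite{DS}, Corollary 1.5]\label{thm:sc}
For each $\delta\in(0,1)$, approximating Set Cover within $(1-\delta)\ln N$ on instances of size $N$ is NP-hard.
\end{theorem}

An instance of \emph{MIN-REP} is a bipartite graph on $N$ vertices whose sides $A$ and $B$ are partitioned into nonempty groups $A_1,\dots,A_h$ and $B_1,\dots,B_h$. A \emph{REP-cover} is a set of vertices that contains both ends of some $A_i$--$B_j$ edge, for each pair $(i,j)$ that has such an edge.

\begin{theorem}[\cite{K}; see \cite{CDKL}, Theorem 6.1]\label{thm:rep}
Fix $\delta\in(0,1)$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}(n)})$, the following cases cannot be told apart in polynomial time. \emph{YES:} some REP-cover has exactly one vertex in each group. \emph{NO:} every REP-cover has at least $h\,2^{\log^{1-\delta}N}$ vertices.
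\end{theorem}

Both reductions use the same construction. Let $a\geq 2$, and let $K$ be a graph whose vertices are partitioned into nonempty \emph{layers} $L_0,\dots,L_a$, with edges only between consecutive layers. \emph{The graph $G$ is obtained from $K$ by making every layer a clique.}

Call the $p$ vertices of $L_0\cup L_a$ \emph{outer} and the other $q$ vertices \emph{inner}. An edge is inner if both its ends are inner, and outer otherwise. A \emph{straight path} is a path $v_0,\dots,v_a$ with $v_i\in L_i$. A set $F$ of outer edges of $K$ is \emph{linking} if every $x\in L_0$ and $y\in L_a$ are joined by a straight path whose first and last edges lie in $F$.

A path of at most $a$ edges from $L_0$ to $L_a$ must advance one layer at each step, so it is straight and gains nothing from the cliques. Every other pair has a step to spare. The next lemma makes this precise. Define the \emph{cost} of a solution as $|E(H)|$ for DCSS and $|\lambda|/2$ for MAL; halving does not affect approximation ratios.

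\begin{lemma}\label{lem:layers}
Suppose that $K$ has a linking set $F$. Then $D_G=a$, and for both problems on $(G,a)$:
\begin{enumerate}[i)]
\item a solution of cost $c$ yields, in polynomial time, a linking set of size at most $c$;
\item some solution has cost at most $|F|+p+aq^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$i$) A solution $H$ joins every pair in $L_0\times L_a$ by a straight path, so the outer edges of $K$ lying in $H$ form a linking set. A solution $\lambda$ joins every such pair, in each direction, by a straight path traversed at times exactly $1,\dots,a$. So the edges of $K$ at $L_0$ with label $1$, together with those at $L_a$ with label $a$, form a linking set. Exchanging $1$ and $a$ gives a second one. No label is counted twice, so the smaller set has size at most $|\lambda|/2$.

$ii$) Let $H$ consist of $F$, all inner edges of $G$, and a spanning star in each of $L_0$ and $L_a$. Any two vertices are joined in $H$ by a walk of at most $a$ edges:
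\begin{itemize}
\item \emph{Two outer vertices.} Use a straight path if their layers differ, and the star otherwise.
\item \emph{An outer vertex and an inner vertex.} Follow a straight path from the former to the layer of the latter, then take at most one clique edge. The length is at most $(a-1)+1$.
\item \emph{Two inner vertices.} Step onto a straight path within the first vertex's layer, follow it to the second vertex's layer, and step off. The length is at most $1+(a-2)+1$.
\end{itemize}
Thus $H$ solves DCSS, and $D_G=a$ because $L_0$ and $L_a$ are at distance $a$. For MAL, give the labels $\{1,a\}$ to each outer edge of $H$ and the labels $[a]$ to each inner edge. In the walks above, only the first and last edges can be outer. Hence such a walk of length $\ell$ can be traversed, in either direction, at times $1,\dots,\ell-1,a$. Both cost bounds follow, since $H$ has at most $|F|+p$ outer edges and at most $q^2$ inner edges.
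\end{proof}

It remains to write the two covering problems as layered graphs. Whenever two consecutive layers below are copies of one set, the edges between them join the two copies of each element. In both parts we put $w=a^3N^2$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
$i$) Let $(U,\mathcal C)$ be a Set Cover instance of size $N\geq|U|+|\mathcal C|$ with optimum $k$. Let $L_1,\dots,L_{a-1}$ be copies of $\mathcal C$. Let $L_0$ consist of $w$ vertices, each adjacent to all of $L_1$. Let $L_a=U$, each element being adjacent to the sets in $L_{a-1}$ that contain it. Then $n\leq w+aN\leq2w$.

Joining each vertex of $L_0$ to the sets of an optimal cover, and each element to one of these sets that contains it, gives a linking set of size $wk+|U|$. By Lemma~\ref{lem:layers}($ii$), the optimal cost is at most
\[
(wk+|U|)+(w+|U|)+a^3|\mathcal C|^2\leq w(k+2).
\]
Conversely, in any linking set the neighbors of each of the $w$ vertices of $L_0$ form a cover. By Lemma~\ref{lem:layers}($i$), an $(\epsilon\ln n)$-approximation therefore gives a cover of size at most
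\[
(k+2)\,\epsilon\ln(2a^3N^2)=k\,(1+2/k)\,(2\epsilon+o(1))\ln N .
\]
Instances with bounded $k$ are solved by enumeration, so we may assume that $k$, and hence $N$, exceeds any chosen constant. Since $2\epsilon<1$, the ratio is then at most $(1-\delta)\ln N$ for a constant $\delta>0$, and Theorem~\ref{thm:sc} applies.

$ii$) Take a MIN-REP instance. Let $L_1=A$ and let $L_2,\dots,L_{a-1}$ be copies of $B$. Between $L_1$ and $L_2$ put the edges of the instance, and join $A_i$ completely to $B_j$ whenever the instance has no $A_i$--$B_j$ edge. For each $i\in[h]$ and $t\in[w]$, put in $L_0$ a vertex $x_{i,t}$ adjacent to all of $A_i$, and in $L_a$ a vertex $y_{i,t}$ adjacent to all of the copy of $B_i$ in $L_{a-1}$. Each pair $A_i,B_j$ now has an edge, so a linking set exists. Moreover $p=2hw$, $aq^2\leq w$, and $n=O(N^3)$.

In the YES case, joining each outer vertex to the chosen vertex of its group gives a linking set of size $2hw$. By Lemma~\ref{lem:layers}($ii$), the optimal cost is at most $2hw+2hw+w\leq5hw$.

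In the NO case, consider any linking set and any $t\in[w]$. Its edges at the vertices $x_{i,t},y_{i,t}$, $i\in[h]$, select a subset of $A\cup B$ by their inner ends. This subset is a REP-cover, because a straight path from $x_{i,t}$ to $y_{j,t}$ uses an original $A_i$--$B_j$ edge whenever one exists. Different values of $t$ use different edges. By Lemma~\ref{lem:layers}($i$), the optimal cost is at least $hw\,2^{\log^{1-\delta}N}$.

Take $\delta=\epsilon/2$. As $\log n=O(\log N)$, the gap $2^{\log^{1-\delta}N}/5$ exceeds $2^{\log^{1-\epsilon}n}$ for large $N$, and Theorem~\ref{thm:rep} applies.
\end{proof}

\section{Approximation Algorithms for MAL}

\begin{theorem}\label{thm:alg}
MAL has deterministic polynomial-time approximation algorithms with ratio
\begin{enumerate}[i)]
\item $O(\sqrt n)$ when $a\geq\lceil3D/2\rceil$;
\item $O\big((Dn\log^2n)^{1/3}\big)$ when $a\geq\lceil5D/3\rceil$.
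\end{enumerate}
\end{theorem}

The labeled edges of a solution connect $G$, so the optimum is at least $n-1$. It is therefore enough to construct solutions whose size is $n$ times the stated ratio.

We label shortest path forests in the usual way. Let $X\subseteq V$, let $t,\rho\geq0$ be integers, and let $Z=\{v:d_G(v,X)\leq\rho\}$. For each vertex at distance $j\in[\rho]$ from $X$, pick an edge to a vertex at distance $j-1$. To \emph{scatter from $X$ during $(t,t+\rho]$}, give this edge the label $t+j$; each vertex of $Z$ is then reached from some vertex of $X$. To \emph{gather to $X$ during $(t,t+\rho]$}, give it the label $t+\rho+1-j$; each vertex of $Z$ then reaches some vertex of $X$. Either operation uses at most $|Z|$ labels.

The \emph{$\rho$-relay through $X$} gathers to $X$ during $(0,\rho]$, and then scatters from each single vertex of $X$ during $(\rho,\rho+D]$. It has size at most $n+n|X|$ and age at most $\rho+D$, and it lets each vertex of $Z$ reach all of $V$.

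To choose $X$, fix a radius $r$ and write $B(v)=\{u:d_G(u,v)\leq r\}$. The \emph{greedy process} starts with $S=\emptyset$ and $U=V$. Each step takes a vertex $s\in V$ with the largest \emph{gain} $g=|B(s)\cap U|$, adds it to $S$, and deletes $B(s)$ from $U$. Thus $U$ is always the set of vertices farther than $r$ from $S$. Counting pairs at distance at most $r$ in two ways shows that, at every moment,
\begin{equation}\label{eq:count}
\sum_{u\in U}|B(u)|=\sum_{v\in V}|B(v)\cap U|\leq ng .
\end{equation}
For part ($i$) we stop as soon as the gain is small, and~\eqref{eq:count} pays for a separate tree around each remaining vertex. For part ($ii$) we continue to the end, and~\eqref{eq:count} bounds the number of steps.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
$i$) Let $r=\lceil D/2\rceil$ and $T=D+r=\lceil3D/2\rceil$. Run the greedy process while $g\geq\sqrt n$, so that $|S|\leq\sqrt n$. Take the $r$-relay through $S$, and also scatter from each single $u\in U$ during $(0,r]$. By~\eqref{eq:count}, this uses at most $n+n\sqrt n+n\sqrt n$ labels. Then, for each label $t$ on an edge, add its \emph{mirror image} $T+1-t$ to that edge. Mirroring reverses temporal paths, and the size is now at most $4n^{3/2}+2n$.

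A vertex outside $U$ reaches all vertices by the relay, and is reached from all vertices by its mirror image. If $x,y\in U$, then $2r\geq D$ gives a vertex $z\in B(x)\cap B(y)$. Here $x$ reaches $z$ during $(0,r]$, and by mirroring $z$ reaches $y$ during $(D,T]$. Since $r\leq D$, the vertex $x$ reaches $y$.

$ii$) Let $r=\lfloor D/3\rfloor$, let $B$ be a smallest ball $B(v)$, and run the greedy process until $U=\emptyset$. At each step,~\eqref{eq:count} gives
\[
\frac{|B|}{n}\leq\frac{g}{|U|}\leq\frac1{|U|}+\frac1{|U|-1}+\dots+\frac1{|U|-g+1}.
\]
Summing over the steps gives $|B|\,|S|\leq n(1+\ln n)$. We compare two solutions.

The first is the $(D-r)$-relay through $B$. It connects all pairs, since a shortest path from any vertex to the center of $B$ enters $B$ within $D-r$ steps. Its size is at most $n+n|B|$, and its age is at most $2D-r=\lceil5D/3\rceil$.

The second gathers to $S$ during $(0,r]$, labels a shortest path for each ordered pair in $S$ increasingly during $(r,r+D]$, and scatters from $S$ during $(r+D,2r+D]$. It connects all pairs, since every vertex is within distance $r$ of $S$. Its size is at most $2n+D|S|^2$, and its age is at most $D+2r\leq5D/3$.

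Return the smaller of the two. As $\min(\alpha,\beta)\leq(\alpha^2\beta)^{1/3}$ for $\alpha,\beta\geq0$, its size is at most
\[
2n+\big(n^2|B|^2\cdot D|S|^2\big)^{1/3}\leq 2n+n\big(Dn(1+\ln n)^2\big)^{1/3}.\qedhere
\]
\end{proof}

\section{Extensions and Variants}\label{sec:ext}

Meeting halfway also works when edges are directed.

\begin{corollary}
For a strongly connected digraph of diameter $D$, one can compute in polynomial time a labeling of age at most $\lceil3D/2\rceil$ and size at most $4n^{3/2}+2n$ under which every vertex reaches every other.
\end{corollary}

\begin{proof}
Take $r$ and $T$ as in the proof of Theorem~\ref{thm:alg}($i$), and let $B^+(v)$ and $B^-(v)$ be the out-ball and in-ball of radius $r$. Run the greedy process with in-balls, so that~\eqref{eq:count} becomes $\sum_{u\in U}|B^+(u)|=\sum_v|B^-(v)\cap U|\leq ng$. Gather along in-forests and scatter along out-trees. Before mirroring, the construction uses at most $2n^{3/2}+n$ labels, and each $x$ either reaches all of $V$ or reaches all of $B^+(x)$ during $(0,r]$. Do the same in the reversed digraph, and add the mirror images of those labels to the corresponding original arcs. Now each $y$ is either reached from all of $V$, or reached from all of $B^-(y)$ during $(D,T]$. Since $B^+(x)$ meets $B^-(y)$, every $x$ reaches every $y$.
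\end{proof}

In particular, the labeled arcs form a spanning subgraph of diameter at most $\lceil3D/2\rceil$ with $O(n^{3/2})$ arcs. The size bound in \cite[Theorem~1]{CG} is $O(n^{3/2}\sqrt{\log n})$, although we do not try to match the running time obtained there.

\section{Conclusion and Open Questions}

The lower bounds of~\cite{CDO} reduce to Lemma~\ref{lem:layers}, and its main upper bounds reduce to inequality~\eqref{eq:count}. Like the original reductions, ours rely on $a=D_G$: with one spare step, a path between the outer layers may use a clique edge. They therefore leave untouched the question of hardness for $D_G<a<2D_G+2$ raised in~\cite{CDO}. We also ask whether an equally short argument can remove the logarithm from Theorem~\ref{thm:alg}($ii$).

\end{document}
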